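\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lau*}{Laurent's Theorem}
\newtheorem*{arn*}{Arnold's Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}
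\DeclareMathOperator{\diag}{diag}

\title[Quantum ergodicity for periodic graphs]{Quantum ergodicity for periodic graphs: exact criterion, sharp rate and Dirichlet conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which periodic Schr\"odinger operators on $\Z^d$-periodic graphs are quantum ergodic on tori of large side $N$. The worst quantum variance always has exact order $N^{-\kappa}$, where the integer $\kappa\in[0,d]$ depends periodically on $N$. On every connected periodic graph, generic potentials are quantum ergodic. We also answer a question of McKenzie and Sabri on Dirichlet conditions. Quantum ergodicity persists for all periodic potentials on $\Z$, but it fails on $\Z^2$ for a potential of period three.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to find the limits of validity of quantum ergodicity on periodic graphs. For a growing sequence of finite graphs, quantum ergodicity asserts that most eigenvectors, in any orthonormal eigenbasis, spread their mass evenly when tested against a bounded function. It was established for regular expanders with few short cycles in \cite{ALM}, and for more general tree-like graphs in \cite{AS}. See \cite{BLS} for recent results on Schreier graphs.

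McKenzie and Sabri \cite{MS} proved it for periodic graphs with periodic boundary conditions, under an assumption on coincidences between Floquet eigenvalues. Liu \cite{Liu} gave an algebraic test for this assumption and verified it for all periodic potentials on $\Z^d$. In dimension one, Kumar and Sabri \cite{KS} analyzed the assumption in detail and obtained the rate $N^{-1}$. The question of Dirichlet conditions was raised in \cite[Remark 2.6]{MS}. Cao and Xiang \cite{CX} answered it positively on $\Z^d$ when all periods are at most two, and left larger periods open.

We obtain the following picture.
\begin{itemize}
\item With periodic conditions, there is a necessary and sufficient algebraic criterion, strictly weaker than the assumption of \cite{MS}. The exact order of the variance can be determined with no assumption at all.
\item The criterion holds for generic potentials on every connected periodic graph.
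\item With Dirichlet conditions, the theorem of \cite{CX} is false for period three.
\end{itemize}

\subsection{Main results}
Let $\Gamma$ be a connected, locally finite graph on which $\Z^d$ acts freely with $\nu<\infty$ orbits of vertices. We write the vertices as $(k,v)\in\Z^d\times V_f$, where $|V_f|=\nu$, and call the sets $\{k\}\times V_f$ \emph{cells}. Let $H=\cA+Q$, where $\cA$ is the adjacency matrix and $Q(k,v)=Q(v)$ is real. The Floquet matrix and its characteristic polynomial are
\[
H(z)(v,v')=\sum_{k\,:\,(k,v')\sim(0,v)}z^k+Q(v)\delta_{v,v'}\,,\qquad p(z,\lambda)=\det(\lambda-H(z))\,.
\]
The matrix $H(z)$ is Hermitian on the unit torus $\T^d\subset(\C^*)^d$. We multiply points of $(\C^*)^d$ coordinatewise and denote the identity by $1$. Let $\mu_N$ be the group of $N$-th roots of unity. A \emph{torsion point} is an element of some $\mu_N^d$.

Let $\Gamma_N=\{0,\dots,N-1\}^d\times V_f$ and let $H_N$ be $H$ with periodic conditions on $\Gamma_N$. Expand an observable $a:\Gamma_N\to\C$ as
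\[
a(k,v)=\sum_{\zeta\in\mu_N^d}\zeta^k\,\widehat a_\zeta(v)\,,
\]
and let $[a](k,v)=\widehat a_1(v)$ be its average over the cells. Given an orthonormal eigenbasis $(\psi_u)$ of $H_N$, put
\begin{equation}\label{e:var}
\Var(a)=\frac1{|\Gamma_N|}\sum_u\big|\langle\psi_u,(a-[a])\psi_u\rangle\big|^2\,.
\end{equation}
Let $\cV_N$ be the supremum of $\Var(a)$ over all eigenbases and all $|a|\le1$. We call $H$ \emph{quantum ergodic} if $\cV_N\to0$. If $a$ is constant on cells, $[a]$ is the uniform average of $a$. In this language (see \S\ref{sec:step1}), the main theorem of \cite{MS} says that $H$ is quantum ergodic provided that
\begin{equation}\label{e:floq}
\max_{\zeta\in\mu_N^d\setminus\{1\}}\ \frac{\#\{z\in\mu_N^d:\sigma(H(z))\cap\sigma(H(\zeta z))\ne\emptyset\}}{N^d}\longrightarrow0\,.
\end{equation}

For $v\in V_f$, write the Green's function in lowest terms,
\[
(\lambda-H(z))^{-1}(v,v)=\frac{n_v(z,\lambda)}{p_v(z,\lambda)}\,,\qquad n_v,p_v\in\C[z^{\pm1}][\lambda]\,,
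\]
with $p_v$ monic in $\lambda$. Thus $p_v$ divides $p$. We call $\zeta\in\T^d$ a \emph{resonance} if, for some $v$, the polynomials $p_v(z,\lambda)$ and $p_v(\zeta z,\lambda)$ have a common factor of positive degree in $\lambda$. Let $\cR$ be the set of resonances. It always contains $1$.

\begin{thm}[Exact criterion]\label{thm:crit}
Let $H$ be any periodic Schr\"odinger operator as above.
\begin{enumerate}[\rm(i)]
\item There is $C=C(H)$ such that for all $N$, all eigenbases and all $|a|\le1$,
\[
\Var(a)\le\frac CN+\sum_{\zeta\in\cR\cap\mu_N^d,\ \zeta\ne1}\|\widehat a_\zeta\|^2_{\C^\nu}\,.
\]
\item $H$ is quantum ergodic if and only if $\cR$ contains no torsion point other than $1$.
\end{enumerate}
\end{thm}

\begin{thm}[Sharp rate]\label{thm:rate}
For every $H$ there are an integer $N_0\ge1$, constants $c,C>0$, and integers $\kappa(N)\in\{0,\dots,d\}$ depending only on $\gcd(N,N_0)$, such that for all large $N$,
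\[
c\,N^{-\kappa(N)}\le\cV_N\le C\,N^{-\kappa(N)}\,.
\]
\end{thm}

The exponent is identified in \eqref{e:kappa}. In particular, quantum ergodicity never holds at a rate slower than $N^{-1}$, and $\cV_N$ never decays faster than $N^{-d}$.

\begin{thm}[Generic potentials]\label{thm:gen}
Let $\K\subset\R$ be the field generated by the values of $Q$. If $p$ is irreducible in $\K[z^{\pm1}][\lambda]$, then
\begin{equation}\label{e:coprime}
p(z,\lambda)\text{ and }p(\zeta z,\lambda)\text{ are coprime for every }\zeta\in(\C^*)^d\setminus\{1\}\,.
\end{equation}
Moreover, for every $\Gamma$ there is a nonzero polynomial $\mathcal F\in\Q[x_1,\dots,x_\nu]$ such that \eqref{e:coprime} holds whenever $\mathcal F(Q)\ne0$. Property \eqref{e:coprime} implies $\cR=\{1\}$, hence $\cV_N\le C/N$.
\end{thm}

The first hypothesis holds if $p$ is irreducible over $\C$. So for operators on connected graphs, the additional condition $p(\zeta z,\lambda)\not\equiv p(z,\lambda)$ in Liu's criterion \cite{Liu} is automatic. The hypothesis also holds if the single polynomial $p(1,\lambda)$ is irreducible over $\K$.

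Faust and Kachkovskiy \cite{FK} proved that generic potentials have no flat bands. Generic irreducibility of $p$ is studied in \cite{FL,Li}. Li \cite{Li} shows, by monodromy in the potential, that Cartesian products are the only obstruction to it. Together with the first part of Theorem~\ref{thm:gen} and the treatment of products in \cite{MS}, this gives another route to generic quantum ergodicity. Our proof is direct.

\begin{prp}\label{prp:ex}
\begin{enumerate}[\rm(i)]
\item For the adjacency matrix of $\Z^d$, $\kappa\equiv1$.
\item If $Q$ is a potential on $\Z^d$ with periods $q_1,\dots,q_d\ge3$ whose $q_1\cdots q_d$ values are algebraically independent over $\Q$, then $\kappa\equiv d$.
\item There is a quantum ergodic periodic graph violating \eqref{e:floq}.
\item There is a periodic graph with purely absolutely continuous spectrum, one of whose band functions has a nontrivial period. For it, $\kappa(N)=0$ for even $N$ and $\kappa(N)=1$ for odd $N$.
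\end{enumerate}
\end{prp}

The elementary example in (iv) answers negatively the open problem in the introduction of the arXiv version of \cite{MS}. For quantum walks, an analog of (iii), and the role of products of eigenprojections in converse statements, appear in \cite{KS}.

\subsection{Dirichlet conditions}
Let $H_N^D$ be the restriction of $H$ to $\Gamma_N$. We define $\Var$ and $\cV_N^D$ as before, using eigenbases of $H_N^D$. On $\Z^2$ with periods $(3,3)$ we take the cells $3k+\{1,2,3\}^2$, so that $\Gamma_N=\{1,\dots,3N\}^2$.

\begin{thm}\label{thm:dir}
Let $H=\cA+M\,\mathbf 1_{\{x_1+x_2\in3\Z\}}$ on $\Z^2$. There are $M_0,c>0$ such that the following holds for $M\ge M_0$ and all large $N$. For every orthonormal eigenbasis of $H_N^D$, there is a union of cells $S\subset\Gamma_N$ with $\Var(\mathbf 1_S)\ge c$.
\end{thm}

Taking product eigenbases, the same potential gives $\cV_N^D\ge c$ on $\Z^d$ for every $d\ge2$. These operators are quantum ergodic with periodic conditions \cite{MS,Liu}, so the boundary condition is decisive. The period in Theorem~\ref{thm:dir} is minimal by \cite{CX}, and so is the dimension:

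\begin{prp}\label{prp:dir1}
For every periodic potential on $\Z$, we have $\cV_N^D\le C/N$.
\end{prp}

The mechanism behind Theorem~\ref{thm:dir} is the following. The potential guides waves along diagonal channels, which join the two sides of the box meeting at a corner. Successive reflections change the quasimomentum by a circle diffeomorphism. When this map is smoothly conjugate to a rotation, the wave stays in a thin strip, even though it tunnels between channels. Circle maps with Diophantine rotation number play a similar role for internal waves \cite{CL}. Our proof needs large $M$, and we do not know whether small potentials can have the same effect.

\subsection{Structure of the paper}
Theorems~\ref{thm:crit} and \ref{thm:rate} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:gen} in Section~\ref{sec:gen}. Section~\ref{sec:ex} contains the examples of Proposition~\ref{prp:ex}. Section~\ref{sec:dir} treats Dirichlet conditions and is independent of the others.

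\section{Proof of the general criterion}\label{sec:proof}

\subsection{Step 1}\label{sec:step1}
We first reduce $\cV_N$ to a weighted count. The space $\ell^2(\Gamma_N)$ is the orthogonal sum, over $z\in\mu_N^d$, of the fibers $\{(k,v)\mapsto z^kf(v):f\in\C^\nu\}$. On the fiber $z$, the operator $H_N$ acts as $H(z)$. Let $P_\lambda(z)$ be the orthogonal projection onto $\ker(H(z)-\lambda)$.

The main term used in \cite{MS} is $\sum_v\widehat a_1(v)\sum_{z,\lambda}|(P_\lambda(z)\psi_z)(v)|^2$, where the $\psi_z$ are the Floquet components of $\psi$. If $\psi$ is an eigenvector, a single $\lambda$ contributes and this equals $\langle\psi,[a]\psi\rangle$. So \eqref{e:var} is the variance considered there.

For $z,z'\in\T^d$ and $\zeta\in\mu_N^d$, define
\[
w(z,z')=\sum_{v\in V_f}\sum_{\lambda\in\R}P_\lambda(z)(v,v)\,P_\lambda(z')(v,v)\in[0,\nu]\,,\qquad\varrho_N(\zeta)=\frac1{N^d}\sum_{z\in\mu_N^d}w(z,\zeta z)\,.
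\]

\begin{lem}\label{lem:red}
For $N\ge2$ and every eigenbasis, $\Var(a)\le\frac1\nu\sum_{\zeta\ne1}\|\widehat a_\zeta\|^2\varrho_N(\zeta)$. Moreover,
\begin{equation}\label{e:red}
\frac1{2\nu^2}\max_{\zeta\in\mu_N^d\setminus\{1\}}\varrho_N(\zeta)\le\cV_N\le\max_{\zeta\in\mu_N^d\setminus\{1\}}\varrho_N(\zeta)\,.
\end{equation}
\end{lem}

\begin{proof}
The upper bound follows the Hilbert--Schmidt argument of \cite{MS}, keeping the weights. Let $\Pi_\lambda$ be the eigenprojections of $H_N$ and $b=a-[a]$. Then
\begin{equation}\label{e:hs}
\nu N^d\Var(a)\le\sum_\lambda\|\Pi_\lambda b\Pi_\lambda\|_{HS}^2=\sum_{\zeta\ne1}\sum_z\sum_\lambda\|P_\lambda(\zeta z)\diag(\widehat a_\zeta)P_\lambda(z)\|_{HS}^2\,,
\end{equation}
because multiplication by $\zeta^k\widehat a_\zeta(v)$ maps the fiber $z$ to the fiber $\zeta z$. For orthogonal projections $P,P'$ we have $\|P\diag(\delta_v)P'\|_{HS}^2=P(v,v)P'(v,v)$. By the triangle and Cauchy--Schwarz inequalities, the sum over $\lambda$ on the right of \eqref{e:hs} is at most $\|\widehat a_\zeta\|^2w(z,\zeta z)$. This is the first claim. Since $\sum_\zeta\|\widehat a_\zeta\|^2\le\nu$ when $|a|\le1$, it gives the upper bound in \eqref{e:red}.

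For the lower bound, fix $\zeta\ne1$ and let $b_v(k,v')=\zeta^k\delta_v(v')$. The same computation gives $\sum_v\sum_\lambda\|\Pi_\lambda b_v\Pi_\lambda\|_{HS}^2=N^d\varrho_N(\zeta)$. We have
\[
\|\Pi_\lambda b_v\Pi_\lambda\|_{HS}^2=\|\Pi_\lambda(\Re b_v)\Pi_\lambda\|_{HS}^2+\|\Pi_\lambda(\Im b_v)\Pi_\lambda\|_{HS}^2\,.
\]
So one of the $2\nu$ real observables $b=\Re b_v,\Im b_v$ satisfies $\sum_\lambda\|\Pi_\lambda b\Pi_\lambda\|^2_{HS}\ge N^d\varrho_N(\zeta)/2\nu$, and it has $[b]=0$. Choose the eigenbasis so as to diagonalize each self-adjoint operator $\Pi_\lambda b\Pi_\lambda$. Then \eqref{e:hs} is an equality.
\end{proof}

\subsection{Step 2}
We collect the properties of $w$ that we need.

\begin{lem}\label{lem:w}
\begin{enumerate}[\rm(a)]
\item The set $\{w>0\}$ is semialgebraic.
\item Let $X\subset\T^{2d}$ be compact. If $w>0$ on a nonempty open subset $O$ of $X$, then $w\ge c>0$ on a nonempty open subset of $O$.
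\item There is $C$ such that $\varrho_N(\zeta)\le C/N$ for all $N$ and all $\zeta\in\mu_N^d\setminus\cR$.
\item If $\zeta\in\cR$, then $w(z,\zeta z)>0$ for $z$ in a dense open subset of $\T^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $w(z,z')>0$ if and only if there exist $\lambda,v,f,f'$ with $H(z)f=\lambda f$, $H(z')f'=\lambda f'$ and $f(v)f'(v)\ne0$. Apply the Tarski--Seidenberg theorem \cite[Ch.~2]{BCR}.

(b) The spectral measure $m_{z,v}$ of $H(z)$ at $\delta_v$ is weakly continuous in $z$, and $w(z,z')$ is the mass that $\sum_vm_{z,v}\otimes m_{z',v}$ gives to the diagonal, a closed set. So the sets $\{w\ge1/n\}$ are closed. They cover $O$, and Baire's theorem applies.

(c) For $z\in\T^d$ we have
\begin{equation}\label{e:green}
\frac{n_v(z,\lambda)}{p_v(z,\lambda)}=\sum_E\frac{P_E(z)(v,v)}{\lambda-E}\,.
\end{equation}
Thus $P_E(z)(v,v)>0$ implies $p_v(z,E)=0$. If $w(z,\zeta z)>0$, then $z$ is a zero of
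\[
\prod_v\Res_\lambda\big(p_v(z,\lambda),p_v(\zeta z,\lambda)\big)\,.
\]
For $\zeta\notin\cR$ this is a nonzero Laurent polynomial in $z$, whose degrees are bounded independently of $\zeta$. By induction on $d$, it has $O(N^{d-1})$ zeros in $\mu_N^d$.

(d) Choose $v$ as in the definition of $\cR$. Then $p_v(z,\cdot)$ and $p_v(\zeta z,\cdot)$ have a common root for every $z$. The Laurent polynomial $\Res_\lambda(n_v,p_v)$ is nonzero. If it vanishes neither at $z$ nor at $\zeta z$, the common root is a pole of \eqref{e:green} at both points. Hence $w(z,\zeta z)>0$.
\end{proof}

\subsection{Step 3}
The criterion now follows.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Part (i) follows from Lemma~\ref{lem:red}, Lemma~\ref{lem:w}(c) and $\varrho_N\le\nu$. It implies the ``if'' part of (ii). Conversely, let $\zeta\ne1$ be a resonance of finite order $n$. By Lemma~\ref{lem:w}(d) and (b), $w(z,\zeta z)\ge c>0$ for $z$ in a nonempty open subset of $\T^d$. Since $\mu_N^d$ equidistributes, $\varrho_N(\zeta)\ge c'>0$ for all large multiples $N$ of $n$. Now use \eqref{e:red}.
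\end{proof}

\subsection{Step 4}
A \emph{torsion coset} in $(\C^*)^m$ is the translate of a connected algebraic subgroup by a torsion point. We use the following result \cite{Lau}.

\begin{lau*}
The Zariski closure of any set of torsion points in $(\C^*)^m$ is a finite union of torsion cosets.
\end{lau*}

The idea of using torsion cosets to obtain polynomial counts on abelian covers goes back to Sarnak and Adams \cite{SA}, who studied Betti numbers. Vanishing sums of roots of unity are applied to the multiplicities of discrete tori in \cite{XZZ}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $Y=\{(z,\zeta)\in\T^{2d}:\zeta\ne1,\ w(z,\zeta z)>0\}$ and let $Z$ be its set of torsion points. The irreducible components $X_1,\dots,X_l$ of the Zariski closure of $Z$ are torsion cosets, and $Z\cap X_i$ is Zariski dense in $X_i$.

After a monomial change of coordinates, $X_i=(\C^*)^{t_i}\times\{\tau_i\}$, where $\tau_i$ has finite order $n_i$. So $X_i$ contains exactly $N^{t_i}$ points of $\mu_N^{2d}$ if $n_i\mid N$, and none otherwise. The nonempty fibers of the projection $(z,\zeta)\mapsto\zeta$ on $X_i$ are cosets of a fixed algebraic group, of some dimension $k_i\le d$. This group has between $N^{k_i}$ and $CN^{k_i}$ points in $\mu_N^{2d}$. Hence, when $n_i\mid N$, the set $X_i\cap\mu_N^{2d}$ splits into at most $N^{t_i-k_i}$ fibers, each with at most $CN^{k_i}$ points. Put
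\begin{equation}\label{e:kappa}
N_0=\operatorname{lcm}(n_1,\dots,n_l)\,,\qquad\kappa(N)=\min\{d-k_i:n_i\mid N\}\,.
\end{equation}
The minimum is over a nonempty set. Indeed, $H(z^{-1})=\overline{H(z)}$ on $\T^d$, so $(z,z^{-2})\in Z$ for all torsion $z$ with $z^2\ne1$. Thus some $X_i$ contains the identity, and it has $n_i=1$.

Let $\zeta\in\mu_N^d\setminus\{1\}$. Every $z$ contributing to $\varrho_N(\zeta)$ has $(z,\zeta)\in X_i$ for some $i$ with $n_i\mid N$. So $\varrho_N(\zeta)\le CN^{-\kappa(N)}$.

For the converse, fix $i$ and identify $X_i\cap\T^{2d}$ with $\T^{t_i}$. The set $Y\cap X_i$ is semialgebraic. If its interior in $\T^{t_i}$ were empty, it would have dimension less than $t_i$, as would its real Zariski closure \cite[\S2.8]{BCR}. It would then lie in the zero set of a nonzero Laurent polynomial on $X_i$, contradicting the density of $Z\cap X_i$. By Lemma~\ref{lem:w}(b), there is therefore a nonempty open set $O_i\subset\T^{t_i}$ on which $\zeta\ne1$ and $w(z,\zeta z)\ge c$.

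For large multiples $N$ of $n_i$, the set $O_i$ contains at least $c'N^{t_i}$ points of $\mu_N^{2d}$. Some fiber contains at least $c'N^{k_i}$ of them, and the corresponding $\zeta\ne1$ has $\varrho_N(\zeta)\ge cc'N^{k_i-d}$. We conclude by \eqref{e:red}.
\end{proof}

\section{Generic potentials}\label{sec:gen}

The top band has no nontrivial period, by a Perron--Frobenius argument. We transfer this property to the other bands by Galois conjugation. The two lemmas below are known; for the second, see for instance \cite{Li}.

\begin{lem}\label{lem:pf}
Let $\lambda_*$ be the largest eigenvalue of $H(1)$. If $z\in\T^d$ and $p(z,\lambda_*)=0$, then $z=1$.
\end{lem}

\begin{proof}
Let $H(z)f=\lambda_*f$ with $\|f\|=1$. Then $\lambda_*=\langle f,H(z)f\rangle\le\langle|f|,H(1)|f|\rangle\le\lambda_*$. So $|f|$ is the Perron vector of $H(1)$, and it has no zero. Equality also forces $z^kf(v)$ to have the same argument at the two ends of every edge. As $\Gamma$ is connected, $z^k=1$ for all $k$.
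\end{proof}

\begin{lem}\label{lem:irr}
Let $B$ be a Hermitian matrix whose nonzero off-diagonal entries form a connected graph. Then $D_B(x)=\det(\diag(x)-B)$ is irreducible in $\C[x_1,\dots,x_\nu]$. If $B$ has algebraic entries and the values of $Q$ are algebraically independent, then $\det(\lambda-Q-B)$ is irreducible over $\overline\Q(Q)$.
\end{lem}

\begin{proof}
Since $D_B$ has degree one in each variable, a nontrivial factorization splits the variables into two disjoint groups. Choose $i,j$ in different groups with $B_{ij}\ne0$. The coefficient of $\prod_{l\ne i,j}x_l$ is $(x_i-B_{ii})(x_j-B_{jj})-|B_{ij}|^2$. It would have to be a polynomial in $x_i$ times a polynomial in $x_j$, which it is not. For the last claim, substitute $x_v=\lambda-Q(v)$ and use Gauss's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Suppose $p$ is irreducible over $\K$. The group $\operatorname{Aut}(\C/\K)$ permutes the irreducible factors of $p$ over $\C$, which we normalize to be monic in $\lambda$. The product over an orbit has coefficients in $\K$, so there is only one orbit.

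If \eqref{e:coprime} fails, then $f(\zeta z,\lambda)=g(z,\lambda)$ for two such factors $f,g$ and some $\zeta\ne1$. Applying an automorphism to $f$, $g$ and $\zeta$, we may assume that $f(1,\lambda_*)=0$. Lemma~\ref{lem:pf} then gives
\begin{equation}\label{e:star}
\xi\in\T^d\ \text{ and }\ f(\xi z,\lambda)\text{ divides }p(z,\lambda)\quad\Longrightarrow\quad\xi=1\,,
\end{equation}
as we see by setting $z=\xi^{-1}$ and $\lambda=\lambda_*$.

The point $\zeta$ need not lie in $\T^d$, so write $\zeta_j=\xi_j\ee^{t_j}$ with $\xi\in\T^d$ and $t\in\R^d$. Let $f=\sum f_{m,l}z^m\lambda^l$. For $z\in\T^d$, the monic polynomials $f(z,\cdot)$ and $g(z,\cdot)$ have real roots, hence real coefficients. Therefore
\[
f_{-m,l}=\overline{f_{m,l}}\qquad\text{and}\qquad f_{-m,l}\zeta^{-m}=\overline{f_{m,l}\zeta^m}\,.
\]
It follows that $m\cdot t=0$ whenever $f_{m,l}\ne0$. So $f(\xi z,\lambda)=g(z,\lambda)$, and $f(\ee^{\ii st}z,\lambda)=f(z,\lambda)$ for all $s\in\R$. By \eqref{e:star}, $\xi=1$ and $t=0$. This contradicts $\zeta\ne1$.

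Now let $Q$ vary in $\C^\nu$. Property \eqref{e:coprime} fails exactly when there is $\zeta\ne1$ for which all coefficients of $\Res_\lambda(p(z,\lambda),p(\zeta z,\lambda))$ vanish. By Chevalley's theorem, the set $\mathcal E$ of such $Q$ is constructible over $\Q$. So either $\mathcal E$ or its complement lies in the zero set of a nonzero rational polynomial.

Take a real $Q$ with algebraically independent values. By Lemma~\ref{lem:irr}, $p(1,\lambda)$ is irreducible over $\K$. Hence so is $p$, and $Q\notin\mathcal E$ by the first part. No nonzero rational polynomial vanishes at this $Q$, so it is $\mathcal E$ that lies in such a zero set. The last assertion of the theorem holds because $p_v$ divides $p$.
\end{proof}

\section{Concrete examples}\label{sec:ex}

We prove Proposition~\ref{prp:ex}. In dimension one we write $c_j=z^j+z^{-j}$.

\subsection{The integer lattice}
Here $\nu=1$, so $\kappa\ge1$ by Theorem~\ref{thm:gen}. For $N\ge3$, take $\zeta=(\ee^{-4\pi\ii/N},1,\dots,1)$. Then $w(z,\zeta z)=1$ whenever $z_1=\ee^{2\pi\ii/N}$. So $\varrho_N(\zeta)\ge1/N$, which proves (i). The rate $N^{-1}$ of \cite{MS} is thus optimal in every dimension.

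\subsection{Generic potentials on the integer lattice}
Let $Q$ be as in (ii) and put $\cA(z)=H(z)-Q$. The quotient graph is a product of cycles, and each of its edges carries an entry of $\cA(z)$ of modulus one. Suppose that $H(z)$ and $H(z')$ share an eigenvalue, where $z,z'$ are torsion points. By Lemma~\ref{lem:irr}, their characteristic polynomials coincide. Hence $D_{\cA(z)}=D_{\cA(z')}$, so $\cA(z)$ and $\cA(z')$ have the same principal minors.

The minor on an induced cycle with winding vector $m\in\Z^d$ is $\pm(z^m+z^{-m})$ plus a constant. Straight cycles are induced, and they give $z_j'=z_j^{\pm1}$ for each $j$. In the coordinate plane $(i,j)$, consider the cycle which visits $(0,0),(1,0),(1,1),(2,1),(2,2)$, goes straight to $(q_i,2)$, and then straight to $(q_i,q_j)$. It meets each row and column in a proper arc, so it is induced. It gives $z_i'z_j'=(z_iz_j)^{\pm1}$.

This relation excludes $z_i'=z_i$, $z_j'=z_j^{-1}$ unless $z_i^2=1$ or $z_j^2=1$. Therefore $z'=z^{\pm1}$. If $\zeta\ne1$ and $w(z,\zeta z)>0$, we get $z^2=\zeta^{-1}$. So $\varrho_N(\zeta)\le2^d\nu N^{-d}$, which proves (ii).

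\subsection{Coincidences that no vertex sees}
Let $d=1$, $Q=0$ and $V_f=\{0,\dots,4\}$. Within each cell, join $0$ to all other vertices, $1$ to $2$, and $3$ to $4$. Between cells, add the edges
\[
(k,1)\sim(k+1,1),\quad(k,2)\sim(k+1,2),\quad(k,3)\sim(k+1,4),\quad(k,4)\sim(k+1,3)\,.
\]
The vectors $\delta_1-\delta_2$, $\delta_3-\delta_4$ and $\delta_1+\delta_2-\delta_3-\delta_4$ are eigenvectors of $H(z)$, and
\[
p=(\lambda-c_1+1)(\lambda+c_1+1)(\lambda-c_1-1)\big(\lambda^2-(c_1+1)\lambda-4\big)\,.
\]
The last factor is irreducible, as its discriminant is not a square. The substitution $z\mapsto-z$ exchanges the first two factors, so \eqref{e:floq} fails. Comparing coefficients shows that there is no other coincidence between factors under $z\mapsto\zeta z$, $\zeta\ne1$. But the first factor divides $p_v$ only for $v\in\{1,2\}$, and the second only for $v\in\{3,4\}$. So $\cR=\{1\}$, which proves (iii).

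\subsection{A band with a short period}
Take the connected $\Z$-periodic graph with
\[
H(z)=\begin{pmatrix}c_1+c_2&1+c_1\\1+c_1&c_1+c_2\end{pmatrix}\,.
\]
Its bands $c_2-1$ and $c_2+2c_1+1$ are analytic and nonconstant, so the spectrum is purely absolutely continuous. The first band is invariant under $z\mapsto-z$. When $|c_1|<1$ it is the lower eigenvalue at both $z$ and $-z$, so the coincidence also has positive measure if the eigenvalues are labeled in increasing order. Here $p_1=p_2=p$ and $\cR=\{\pm1\}$. Theorem~\ref{thm:crit} and its proof give (iv).

\section{Dirichlet conditions}\label{sec:dir}

\subsection{From quasimodes to eigenvectors}
Let $H$ be as in Theorem~\ref{thm:dir}. We will prove the following.

\begin{prp}\label{prp:quasi}
There are absolute constants $c_*,C_*>0$ with the following property. Let $\delta>0$ be small, $M\ge M_0(\delta)$ and $N\ge N_1(\delta)$. Then there exist $\eta>0$, an integer $J\ge c_*N^2$, real numbers $\lambda_1,\dots,\lambda_J$ and unit vectors $\varphi_1,\dots,\varphi_J$ such that
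\[
|\lambda_i-\lambda_{i'}|\ge4\eta\quad(i\ne i')\,,\qquad\|(H_N^D-\lambda_i)\varphi_i\|\le\eta\,,
\]
and $x_1+x_2$ varies by at most $C_*\delta N$ on the support of each $\varphi_i$.
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Let $h_0=\lceil C_*\delta N\rceil$ and let $S_l$ be the union of the cells with $lh_0\le k_1+k_2<(l+2)h_0$, for $l\ge0$. There are $O(1/\delta)$ nonempty strips $S_l$, each has $O(\delta N^2)$ vertices, and each $\varphi_i$ is supported in one of them.

Let $U_i$ be the set of $u$ whose eigenvalue lies in $(\lambda_i-2\eta,\lambda_i+2\eta)$. These sets are disjoint, and $\sum_{u\in U_i}|\langle\psi_u,\varphi_i\rangle|^2\ge\frac34$. Also $|\langle\psi_u,\varphi_i\rangle|^2\le\max_l\langle\psi_u,\mathbf 1_{S_l}\psi_u\rangle$. Since $[\mathbf 1_{S_l}]=|S_l|/|\Gamma_N|$, the Cauchy--Schwarz inequality gives
\[
\frac34c_*N^2\le\sum_u\max_l\langle\psi_u,\mathbf 1_{S_l}\psi_u\rangle\le\max_l|S_l|+9N^2\sum_l\Var(\mathbf 1_{S_l})^{1/2}\,.
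\]
Fix $\delta$ so small that $\max_l|S_l|\le\frac14c_*N^2$. Then some $\Var(\mathbf 1_{S_l})$ is bounded below by a positive absolute constant.
\end{proof}

We prove Proposition~\ref{prp:quasi} in \S\ref{sec:bloch}--\S\ref{sec:count}. There, $\lambda\in[\frac12,\frac32]$, and we set
\[
\eps=\frac1{M-\lambda}\,,\qquad\theta_0=\arccos\frac\lambda2\,.
\]
We take $M$ so large that $\eps\le\delta$. The constants $c,C,C_0,\dots$ and those implied by $O(\cdot)$ are absolute. In particular, they do not depend on $\delta$.

\subsection{Bloch waves}\label{sec:bloch}
Let $B=\{x_1+x_2\in3\Z\}$. For $x\notin B$, write
\[
x_1+x_2=3j+\sigma\,,\quad\sigma\in\{1,2\}\,,\qquad y=x_1-x_2\,.
\]
The map $x\mapsto(j,y)$ is a bijection from $\Z^2\setminus B$ to $\Z^2$, since $\sigma$ is determined by $3j+\sigma\equiv y\pmod2$. The neighbors of $(j,y)$ outside $B$ are $(j,y\pm1)$. The half-plane $P=\{x_2\ge1\}$ corresponds to $y\le3j$, and the quadrant $\Omega=\{x_1,x_2\ge1\}$ to $|y|\le3j$.

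No two vertices of $B$ are adjacent, so we can eliminate them. Given $D\subset\Z^2$ and a function $\varphi$ on $D\setminus B$, extend it to $D\cap B$ by
\begin{equation}\label{e:ext}
\varphi(b)=-\eps\sum_{x\sim b,\ x\in D}\varphi(x)\,.
\end{equation}
If $H_D$ is the restriction of $H$ to $D$, then $(H_D-\lambda)\varphi$ vanishes on $D\cap B$. On $D\setminus B$ it equals
\[
L_D\varphi:=(\cA_{D\setminus B}-\lambda-\eps R_D)\varphi\,,
\]
where $R_D(x,x')$ counts the common neighbors of $x$ and $x'$ in $D\cap B$. The operator $L_D$ is real, and it changes $j$ by at most $1$ and $y$ by at most $2$. We write $L=L_{\Z^2}$.

Put $t=2\cos\theta$. The function $\ee^{\ii j\omega\pm\ii\theta y}g_\sigma$ is annihilated by $L$ if
\[
(t-\eps t^2\ee^{-\ii\omega})g_2=(\lambda+\eps t^2)g_1\,,\qquad(t-\eps t^2\ee^{\ii\omega})g_1=(\lambda+\eps t^2)g_2\,.
\]
The determinant of this system vanishes when $\lambda^2+2\eps\lambda t^2-t^2+2\eps t^3\cos\omega=0$. At $\eps=0$, $t=\lambda$ is a simple root. For small $\eps$, the implicit function theorem thus gives $2\pi$-periodic functions
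\[
\theta(\omega)=\theta_0+O(\eps)\,,\qquad g_1=1\,,\qquad g_2(\omega)=1+O(\eps)\,,
\]
holomorphic for $|\Im\omega|<3$ and analytic in $(\lambda,\eps)$, such that
\[
e_\pm(\omega)(j,y):=\ee^{\ii j\omega\pm\ii\theta(\omega)y}g_\sigma(\omega)
\]
solve $Le_\pm=0$. The function $\theta$ is even. For real $\omega$, it is real and $\overline{e_\pm(\omega)}=e_\mp(-\omega)$.

The half-plane $P$ is invariant under $(j,y)\mapsto(j+1,y+3)$. This translation multiplies $e_\pm(\omega)$ by $\ee^{\ii\xi_\pm(\omega)}$, where $\xi_\pm(\omega)=\omega\pm3\theta(\omega)$. Define
\[
T=T_\lambda=\xi_-^{-1}\circ\xi_+\,,\qquad\text{so that}\quad T(\omega)=\omega+6\theta_0+O(\eps)\quad\text{for }|\Im\omega|<1\,.
\]
On $\R$, this is the lift of an analytic circle diffeomorphism, and $\partial_\lambda T_\lambda=O(1)$. Since $\xi_\pm(-\omega)=-\xi_\mp(\omega)$, we have
\begin{equation}\label{e:rev}
\xi_+(-T\omega)=-\xi_+(\omega)\,,\qquad T(-T\omega)=-\omega\,.
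\end{equation}

\subsection{Reflection at one wall}
On $P\setminus B$, put $m=3j+1-y\ge1$. Let $X$ be the Banach space of sequences $(W(m))_{m\ge1}$ with $\|W\|_X=\sup_m\ee^m|W(m)|<\infty$.

\begin{lem}\label{lem:refl}
For small $\eps$ and $|\Im\omega|<1$, there is a unique pair $(r,W)\in\C\times X$ such that
\[
U(\omega):=e_+(\omega)+r\,e_-(T\omega)+\ee^{\ii j\xi_+(\omega)}W(m)
\]
solves $L_PU=0$. This pair is holomorphic and $2\pi$-periodic in $\omega$, with $r=-\ee^{2\ii\theta_0}+O(\eps)$ and $\|W\|_X=O(1)$. For real $\omega$, we have $r(-T\omega)\overline{r(\omega)}=1$.
\end{lem}

\begin{proof}
Let $\xi=\xi_+(\omega)=\xi_-(T\omega)$. As $\sigma$ depends only on the parity of $m$, we can write $e_+(\omega)=\ee^{\ii j\xi}E_+(m)$ and $e_-(T\omega)=\ee^{\ii j\xi}E_-(m)$. By translation invariance, $L_P$ acts on functions $\ee^{\ii j\xi}W(m)$ through a band matrix $L_\xi$ in the variable $m$. The rows of $L_P$ and $L$ agree for $m\ge6$, so $L_\xi E_\pm$ vanishes there. We must solve
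\[
\Lambda(r,W):=rL_\xi E_-+L_\xi W=-L_\xi E_+\,.
\]
The bounded operator $\Lambda:\C\times X\to X$ and the right-hand side are holomorphic and periodic in $\omega$. They are within $O(\eps)$ of their values at $\eps=0$.

At $\eps=0$ we have $E_\pm(m)=\ee^{\pm\ii\theta_0(1-m)}$, and $L_\xi W(m)=W(m+1)+W(m-1)-\lambda W(m)$ with the convention $W(0)=0$. Given $F\in X$, the sequence
\[
\widetilde W(m)=\sum_{l>m}F(l)\frac{\sin(\theta_0(l-m))}{\sin\theta_0}\,,\qquad m\ge0\,,
\]
is the only decaying solution of $\widetilde W(m+1)+\widetilde W(m-1)-\lambda\widetilde W(m)=F(m)$, $m\ge1$. Hence $\Lambda(r,W)=F$ if and only if $W=\widetilde W$ on $m\ge1$ and $rE_-(0)+\widetilde W(0)=0$. So $\Lambda$ has a uniformly bounded inverse at $\eps=0$, where the solution is $r=-\ee^{2\ii\theta_0}$, $W=0$. A Neumann series gives all claims but the last.

For real $\omega$, \eqref{e:rev} shows that $\overline{U(\omega)}/\overline{r(\omega)}$ is a solution of the required form at the point $-T\omega$, with reflection coefficient $1/\overline{r(\omega)}$. The last claim follows by uniqueness.
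\end{proof}

\subsection{Linearization}
Let $\|\cdot\|_\Z$ denote the distance to $\Z$, and let
\[
\cD=\Big\{\rho\in\big[\tfrac34,\tfrac54\big]:\|q\rho\|_\Z\ge\tfrac1{100q^2}\text{ for all }q\ge1\Big\}\,.
\]
We use the local linearization theorem for analytic circle maps, in the following form \cite{Arn1}, \cite[\S12]{Arn2}. The rotation number of $T$ is $\lim_nT^n(0)/2\pi n$.

\begin{arn*}
For every $\delta>0$ there is $\eps_0>0$ with the following property. Let $\rho\in\cD$ and $T(\omega)=\omega+2\pi\rho+\tau(\omega)$, where $\tau$ is $2\pi$-periodic, real on $\R$, and holomorphic with $|\tau|\le\eps_0$ for $|\Im\omega|<1$. If $T$ has rotation number $\rho$, then
\[
T(h(\alpha))=h(\alpha+2\pi\rho)\,,\qquad\alpha\in\R\,,
\]
where $h-\mathrm{id}$ is $2\pi$-periodic, real on $\R$, and holomorphic with $|h-\mathrm{id}|\le\delta$ for $|\Im\alpha|<\frac12$.
\end{arn*}

The rotation number of $T_\lambda$ is continuous in $\lambda$ and equals $3\theta_0/\pi+O(\eps)$. For large $M$ it exceeds $\frac54$ at $\lambda=\frac12$ and is less than $\frac34$ at $\lambda=\frac32$. So for each $\rho\in\cD$ we can choose $\lambda=\lambda(\rho)$ at which it equals $\rho$. For $M\ge M_0(\delta)$, Arnold's theorem applies to $T_\lambda$. Cauchy's estimate gives $h'=1+O(\delta)$ on $\R$.

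If $\lambda'=\lambda(\rho')$, then $h^{-1}T_{\lambda'}h$ has rotation number $\rho'$ and lies within $O(|\lambda-\lambda'|)$ of the translation by $2\pi\rho$. Hence
\begin{equation}\label{e:lip}
|\rho-\rho'|\le C_1|\lambda(\rho)-\lambda(\rho')|\,,\qquad\rho,\rho'\in\cD\,.
\end{equation}

Fix $\rho\in\cD$ and $\lambda=\lambda(\rho)$. The function $\log r(h(\alpha))=\ii(\pi+2\theta_0)+O(\eps)$ is periodic and holomorphic for $|\Im\alpha|<\frac12$. Denote its mean over a period by $\ii\beta$.

We claim that $\beta$ is real. The image under $h$ of the uniform measure is the unique $T$-invariant probability measure on the circle. By \eqref{e:rev}, the involution $\omega\mapsto-T\omega$ conjugates $T$ to $T^{-1}$, so it preserves this measure. By Lemma~\ref{lem:refl}, it changes the sign of $\log|r|$. So $\log|r|$ has mean zero, as claimed.

The Fourier coefficients of $\log r\circ h$ satisfy $|\gamma_l|\le C\eps\ee^{-|l|/2}$ for $l\ne0$. Since $\rho\in\cD$, the series $\Psi(\alpha)=\sum_{l\ne0}\gamma_l\ee^{\ii l\alpha}/(\ee^{2\pi\ii l\rho}-1)$ converges and is $O(\eps)$ for $|\Im\alpha|\le\frac14$. It solves
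\begin{equation}\label{e:cohom}
r(h(\alpha))=\exp\big(\ii\beta+\Psi(\alpha+2\pi\rho)-\Psi(\alpha)\big)\,.
\end{equation}

\subsection{Quasimodes}
Let
\[
\cD_N=\big\{\rho\in\cD:\|q\rho\|_\Z>4/N\text{ for all }1\le q<N/100\big\}\,.
\]
Its measure is at least $\frac12-\sum_q\frac2{100q^2}-\frac8{100}>\frac13$.

\begin{lem}\label{lem:quasi}
Let $\rho\in\cD_N$, with $N$ large in terms of $\delta$. There is a unit vector $\varphi\in\ell^2(\Gamma_N)$ with $\|(H_N^D-\lambda(\rho))\varphi\|\le C_2N^{-2}$, on whose support $x_1+x_2$ varies by $O(\delta N)$.
\end{lem}

\begin{proof}
\emph{Choice of a channel.} By Dirichlet's approximation theorem, there is a least $q\ge1$ with $|q\rho-q'|\le4/N$ for some integer $q'$, and $q\le N/4$. By minimality $\gcd(q,q')=1$, and $q\ge N/100$ as $\rho\in\cD_N$. As $n$ runs over $q$ consecutive integers, $n\rho$ therefore comes within $1/q+4/N$ of every point of $\R/\Z$. So we can fix an integer $n\in[N/4,N/2]$ such that
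\begin{equation}\label{e:gamma}
\gamma:=\ee^{\ii(\beta+2\pi n\rho)}\quad\text{satisfies}\quad|1-\gamma|\le C/N\,.
\end{equation}

\emph{Exact solutions in two half-planes.} Put $F(\alpha)=\ee^{\Psi(\alpha)-\ii n\alpha}$ and
\[
u_\pm=\int_0^{2\pi}F(\alpha)\,e_\pm(h(\alpha))\,\frac{\dd\alpha}{2\pi}\,,\qquad u_0=\int_0^{2\pi}F(\alpha)\,\ee^{\ii j\xi_+(h(\alpha))}W(h(\alpha);m)\,\frac{\dd\alpha}{2\pi}\,.
\]
By \eqref{e:cohom}, $F(\alpha)r(h(\alpha))=\gamma F(\alpha+2\pi\rho)$. Since $Th(\alpha)=h(\alpha+2\pi\rho)$, it follows that
\[
u:=\int_0^{2\pi}F(\alpha)\,U(h(\alpha))\,\frac{\dd\alpha}{2\pi}=u_++\gamma u_-+u_0\,,\qquad L_Pu=0\,.
\]
Write $f^*(j,y)=f(j,-y)$. This reflection exchanges $x_1$ and $x_2$, and $u_\pm^*=u_\mp$. Thus $u^*=u_-+\gamma u_++u_0^*$ is an exact solution on the half-plane $\{x_1\ge1\}$.

\emph{Localization.} For $|\Im\alpha|\le\frac14$, we have $h(\alpha)=\alpha+O(\delta)$ and $\theta(h(\alpha))=\theta_0+O(\delta)$. Shifting the contour to $\Im\alpha=\pm\frac14$, with the sign of $j-n$, gives
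\[
|u_\pm(j,y)|\le C\ee^{-|j-n|/4+C\delta(|j|+|y|)}\,,\qquad|u_0(j,y)|\le C\ee^{-m}\ee^{-|j-n|/4+C\delta|j|}\,.
\]
For small $\delta$ and $|y|\le4n$, the quantities $|u_\pm|$ and $\ee^m|u_0|$ are thus at most $C\ee^{-|j-n|/8+C_0\delta n}$. Put $\ell=16C_0\delta n$, and take $\delta$ so small that $\ell\le n/10$. Call a quantity \emph{negligible} if it is exponentially small in $n$, at a rate depending only on $\delta$. Then:
\begin{enumerate}[(a)]
\item $u_\pm,u_0,u_0^*$ have negligible $\ell^2$ norm on $\{|j-n|\ge\ell-2,\ |y|\le4n\}$, wherever they are defined;
\item $u_0,u_0^*$ have negligible $\ell^2$ norm on $\{|j-n|\le\ell+2,\ |y|\le n+2\}$, since $m\ge n$ there.
\end{enumerate}

\emph{Norms.} The substitution $\omega=h(\alpha)$ gives
\[
u_\pm(j,y)=\int_0^{2\pi}\ee^{\ii j\omega\pm\ii\theta(\omega)y}g_\sigma(\omega)\Phi(\omega)\,\frac{\dd\omega}{2\pi}\,,\qquad\Phi=(F\circ h^{-1})\,(h^{-1})'\,,
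\]
where $\frac12\le|\Phi|\le2$ for small $\delta$. Apply Parseval's identity in $j$, separately for each value of $\sigma$, and use $g_\sigma=1+O(\eps)$. For every $y$, we obtain
\begin{equation}\label{e:pars}
\sum_j|u_\pm(j,y)|^2\le C\,,\qquad\sum_j|(u_++u_-)(j,y)|^2\ge\int_0^{2\pi}\cos^2(\theta(\omega)y)\,\frac{\dd\omega}{2\pi}-C\eps\,.
\end{equation}
Now $\cos^2(\theta y)+\cos^2(\theta(y+1))\ge1-|\cos\theta|\ge\frac15$. Consequently
\begin{equation}\label{e:low}
\sum_{|y|\le n}\sum_j|(u_++u_-)(j,y)|^2\ge cn\,.
\end{equation}

\emph{Gluing.} Let $\chi(y)$ equal $0$ for $y\le-n$ and $1$ for $y\ge n$, and be affine in between. On $\Omega\setminus B$, define
\[
\widetilde\varphi=\chi u+(1-\chi)u^*\,,\qquad\varphi=\widetilde\varphi\,\mathbf 1_{\{|j-n|\le\ell\}}\,.
\]
For $|y|\le n$ we have
\[
\widetilde\varphi=u_++u_-+(\gamma-1)\big(\chi u_-+(1-\chi)u_+\big)+\chi u_0+(1-\chi)u_0^*\,.
\]
By (a), (b), \eqref{e:gamma}, \eqref{e:pars} and \eqref{e:low}, it follows that $\|\varphi\|^2\ge c'n$.

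When $|j-n|\le\ell+1$, the function $\chi u$ vanishes near the wall $y=-3j$, and $(1-\chi)u^*$ vanishes near the wall $y=3j$. Also, the commutator with $\chi$ only involves sites with $|y|\le n+2$, which are far from both walls. As $u$ and $u^*$ are exact solutions, we get for $|j-n|\le\ell$
\[
L_\Omega\widetilde\varphi=[L,\chi](u-u^*)=[L,\chi]\big((1-\gamma)(u_+-u_-)+u_0-u_0^*\big)\,.
\]
We have $\|[L,\chi]\|\le C/n$. By (b), \eqref{e:gamma} and \eqref{e:pars}, the right-hand side has norm $O(n^{-3/2})$ on this region. The cutoff in $j$ adds a negligible error, by (a). Hence $\|L_\Omega\varphi\|\le CN^{-2}\|\varphi\|$.

Finally, extend $\varphi$ by \eqref{e:ext}. This does not decrease its norm. On its support, $|x_1+x_2-3n|\le3\ell+3$, and so $x_1+x_2<2N$. The other two sides of $\Gamma_N$ therefore play no role, and $\|(H_N^D-\lambda)\varphi\|=\|L_\Omega\varphi\|$. It remains to normalize $\varphi$.
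\end{proof}

\subsection{Counting}\label{sec:count}

\begin{proof}[Proof of Proposition~\ref{prp:quasi}]
Let $\eta=C_2N^{-2}$ and take a maximal $4C_1\eta$-separated subset $\{\rho_1,\dots,\rho_J\}$ of $\cD_N$. Since $\cD_N$ has measure at least $\frac13$, we have $J\ge N^2/(24C_1C_2)$. By \eqref{e:lip}, the numbers $\lambda_i=\lambda(\rho_i)$ are $4\eta$-separated. Lemma~\ref{lem:quasi} provides the $\varphi_i$.
\end{proof}

\subsection{Dimension one}

\begin{proof}[Proof of Proposition~\ref{prp:dir1}]
On $\Z$ we have $p(z,\lambda)=\Delta(\lambda)-z-z^{-1}$, where $\Delta$ is a polynomial of degree $\nu$. The preimage under $\Delta$ of an interval is a union of at most $\nu$ intervals. Since $H_N^D-H_N$ has rank at most two, the eigenvalue counts of these two operators in any interval differ by at most four. The eigenvalues of $H_N$ are the solutions of $\Delta(\lambda)=z+z^{-1}$, $z\in\mu_N$. It follows that all but $O(1)$ eigenvalues of $H_N^D$ satisfy
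\[
\Delta(\lambda_u)=2\cos\theta_u\,,\qquad\theta_u\in(0,\pi)\,,\qquad\sin\theta_u\ge2/N\,,
\]
and that every arc of length $1/N$ contains $O(1)$ of the $\theta_u$.

The eigenvalues of $H_N^D$ are simple, so we may take $\psi_u$ real. For $u$ as above, $\psi_u(k,v)=2\Re(\ee^{\ii k\theta_u}f(v))$ for some $f\in\C^\nu$. Thus
\[
|\psi_u(k,v)|^2=2|f(v)|^2+2\Re\big(\ee^{2\ii k\theta_u}f(v)^2\big)\,.
\]
Summing over $k$ and $v$ gives $1\ge2\|f\|^2(N-1/\sin\theta_u)\ge N\|f\|^2$. For $b=a-[a]$ we have $\sum_kb(k,v)=0$, so
\[
|\langle\psi_u,b\psi_u\rangle|\le\frac1N\sum_\pm\sum_v\Big|\sum_kb(k,v)\ee^{\pm2\ii k\theta_u}\Big|\,.
\]
The large sieve inequality \cite{Mon} states that $\sum_u|\sum_{k=0}^{N-1}b_k\ee^{\ii k\phi_u}|^2\le CN\sum_k|b_k|^2$ if every arc of length $1/N$ contains $O(1)$ of the $\phi_u$. It gives $\sum_u|\langle\psi_u,b\psi_u\rangle|^2=O(1)$. The exceptional eigenvectors also contribute $O(1)$. Hence $\Var(a)\le C/N$.
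\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} N.~Anantharaman and E.~Le Masson, \emph{Quantum ergodicity on large regular graphs}, Duke Math. J. \textbf{164} (2015), 723--765.

\bibitem{AS} N.~Anantharaman and M.~Sabri, \emph{Quantum ergodicity on graphs: from spectral to spatial delocalization}, Ann. of Math. \textbf{189} (2019), 753--835.

\bibitem{Arn1} V.~I.~Arnold, \emph{Small denominators. I. Mappings of the circumference onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25} (1961), 21--86.

\bibitem{Arn2} V.~I.~Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, 2nd ed., Springer, 1988.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{BLS} C.~Bordenave, C.~Letrouit and M.~Sabri, \emph{Quantum mixing on large Schreier graphs}, arXiv:2601.14182.

\bibitem{CX} H.~Cao and S.~Xiang, \emph{Quantum ergodicity for Dirichlet-truncated operators on $\Z^d$}, arXiv:2505.02339.

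\bibitem{CL} Y.~Colin de Verdi\`ere and Z.~Li, \emph{Internal waves in 2D domains with ergodic classical dynamics}, arXiv:2306.13834.

\bibitem{FK} M.~Faust and I.~Kachkovskiy, \emph{Absence of flat bands for discrete periodic graph operators with generic potentials}, preprint, 2025.

\bibitem{FL} M.~Faust and W.~Liu, \emph{Generic irreducibility of Bloch varieties for periodic graph operators}, arXiv:2605.01212.

\bibitem{KS} K.~Kumar and M.~Sabri, \emph{Ergodicity in discrete-time quantum walks}, arXiv:2603.16837.

\bibitem{Lau} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem{Li} D.~Li, \emph{Periodic graph operators with reducible dispersion polynomials for all potentials}, arXiv:2609.37364.

\bibitem{Liu} W.~Liu, \emph{Bloch varieties and quantum ergodicity for periodic graph operators}, arXiv:2210.10532.

\bibitem{MS} T.~McKenzie and M.~Sabri, \emph{Quantum ergodicity for periodic graphs}, Comm. Math. Phys. \textbf{403} (2023), 1477--1509; arXiv:2208.12685.

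\bibitem{Mon} H.~L.~Montgomery, \emph{The analytic principle of the large sieve}, Bull. Amer. Math. Soc. \textbf{84} (1978), 547--567.

\bibitem{SA} P.~Sarnak and S.~Adams, \emph{Betti numbers of congruence groups}, Israel J. Math. \textbf{88} (1994), 31--72.

\bibitem{XZZ} B.~Xie, Y.~Zhao and Y.~Zhao, \emph{On the multiplicity of the eigenvalues of discrete tori}, arXiv:2411.18874.

\end{thebibliography}

\end{document}
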